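# ESTIMATING MEAN SURVIVAL TIME WITHOUT A LINEAR MODEL: WHEN, AND HOW WELL?

Claude

*Autonomous unpublished manuscript*

**ABSTRACT. A linear model with an unbounded covariate allows the mean survival time to be estimated from a study with short follow-up. We ask which regression models have this property and what accuracy they permit. The failure time is $m(X)+\varepsilon$, where $m$ belongs to a given function class and the error law is unknown. For convex symmetric classes and general censoring, we show under follow-up, moment and error smoothness conditions that uniformly consistent estimation is possible if and only if the class has finite fat-shattering dimension at every scale. When follow-up limits are recorded, we also find the minimax rate, with no smoothness of the error law. If the dimension at scale $\gamma$ is of order $\gamma^{-q}$, the rate is $n^{-\min\{1/2,\,1/q,\,a/(1+a),\,1/(1+b)\}+o(1)}$, where $a$ and $b$ are the two tail exponents of the probability of observing a failure. One estimator attains this rate without knowing $a$ or $b$. In the interior of the root-$n$ region, it leads to an asymptotically normal studentized statistic.**

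## 1 Introduction

The mean is the most easily interpreted summary of a survival distribution, but it depends on failures that occur after the study has ended. Consistency of the Kaplan–Meier mean requires follow-up to cover the whole range of the failure time (Stute and Wang, 1993). For similar reasons, the intercept of the censored linear model has been regarded as hard to estimate since Buckley and James (1979).

Ding and Nan (2015) showed that covariates can substitute for follow-up. Subjects at very high risk fail early, so they reveal the upper tail of the error law, and a linear model transfers this tail to everyone else. Their result is the consistency of an intercept estimator. It raises two questions: how much of the linear structure is needed, and how accurate can any such extrapolation be?

Tail transfer has also been studied for smooth nonparametric regression functions. Van Keilegom and Akritas (1999) and Heuchenne and Van Keilegom (2010) used a region of light censoring in location-scale models. Lewbel and Linton (2002) and Chen, Dahl and Khan (2005) treated fixed censoring by local smoothing. Khan and Tamer (2010) explained why parameters identified from extreme covariate values can have slow rates. More recently, Okuno et al. (2026) developed debiased machine learning for partially linear accelerated failure time models. To our knowledge, the literature contains neither a characterization of the regression classes that permit estimation of the mean nor its minimax rate.

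We give both. The characterization uses the fat-shattering dimension, whose finiteness is equivalent to the uniform Glivenko–Cantelli property for bounded classes (Alon et al., 1997). The rate separates three obstacles: a large regression class, too few subjects with nearly complete follow-up, and too many subjects whose failure is almost never seen.

Our estimator expresses the mean through the *minimal values* of the censored quantile criterion of Powell (1986). These values can be estimated much more accurately than the regression function itself. The construction and proofs borrow several tools:

- the variational formula for tail means of Rockafellar and Uryasev (2000);
- sleeping experts (Freund et al., 1997), with the linear update of Cesa-Bianchi, Mansour and Stoltz (2007) and a batch conversion like that of Tosh and Hsu (2022);
- the offset argument of Liang, Rakhlin and Sridharan (2015);
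- moment matching, as in Lepski, Nemirovski and Spokoiny (1999).

Lower bounds in terms of fat shattering were obtained for off-policy estimation by Mou, Wainwright and Bartlett (2022).

Section 2 gives the characterization. Section 3 presents the estimator, its rate, a normal limit and matching lower bounds. Examples and remarks follow in Sections 4 and 5, and all proofs are in Section 6.

## 2 Consistent estimation under general censoring

Let the failure time, possibly after a known transformation, satisfy
$$T=m(X)+\varepsilon,\qquad m\in\mathcal M. \tag{2.1}$$
The covariate $X$ takes values in an arbitrary space, and $\varepsilon$ is independent of $(X,C)$, where $C$ is the censoring time. The law of $(X,C)$ is unknown. We observe independent copies of $(Y,\Delta,X)$, where $Y=T\wedge C$ and $\Delta=1(T\le C)$. The target is $\mu=ET$.

The error need not be centered. Write $F$ for its distribution function and $Q(u)=\inf\{t:F(t)\ge u\}$, and put
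$$r=C-m(X),\qquad p=F(r)=P(\Delta=1\mid X,C).$$
Let $[x]_B$ be the projection of $x$ on $[-B,B]$, and let $\mathcal M_B=\{[m]_B:m\in\mathcal M\}$. We assume throughout that the suprema and selections we use are measurable.

Points $x_1,\dots,x_N$ are *$\gamma$-shattered* if there are numbers $s_j$ such that, for every $\sigma\in\{-1,1\}^N$, some $m\in\mathcal M$ satisfies $\sigma_j\{m(x_j)-s_j\}\ge\gamma$ for all $j$. The supremum of such $N$ is $\mathrm{fat}(\gamma,\mathcal M)$. The class is *symmetric* if $\mathcal M=-\mathcal M$.

Fix a constant $K$, a function $\alpha$ with $\alpha(u)\to0$ as $u\downarrow0$, and a positive function $\pi$. Let $\mathcal P_1$ consist of the laws in model (2.1) that satisfy the following.

*Condition 1.* $Em(X)^2\le K$, $E\varepsilon^2\le K$, and $\varepsilon$ has a $K$-Lipschitz density.

*Condition 2.* For $0<u<1$, $P\{E(\Delta\mid X)\le u\}\le\alpha(u)$ and $P(p\ge1-u)\ge\pi(u)$.

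Condition 2 is a uniform version of what identification requires when $m$ and $F$ are unrestricted. If no failure can be seen on some covariate set, then $m$ can be raised there without changing the data. If $p$ is bounded away from one, the upper tail of $F$ can be moved without changing the data.

**Theorem 2.1.** *Consider the following statements.*

*(i) $\mathrm{fat}(\gamma,\mathcal M)<\infty$ for every $\gamma>0$.*

*(ii) For every $K,\alpha,\pi$ there are estimators $\hat m_n$ such that*
$$\sup_{\mathcal P_1}E\int|\hat m_n(x)-E(T\mid X=x)|\,dP_X(x)\to0.$$

*(iii) For every $K,\alpha,\pi$ there are estimators $\hat\mu_n$ such that $\sup_{\mathcal P_1}E|\hat\mu_n-\mu|\to0$.*

*For any class, (i) implies (ii), and (ii) implies (iii). For a convex symmetric class the three are equivalent.*

Linear functions of finitely many covariates satisfy (i). A law meeting the assumptions of Ding and Nan (2015) lies in some $\mathcal P_1$ if, for example, $C$ is independent of $X$ and $F$ is everywhere positive. Monotone functions of one variable and Hölder balls on a cube also satisfy (i). Without censoring the sample mean works for every class, so the need for (i) is caused by censoring.

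## 3 Optimal estimation with recorded follow-up limits

From now on $C$ is recorded for every subject. This is the case for a fixed follow-up window, and for staggered entry with a common closing date. It also covers unrecorded censoring with a known conditional law, because $C$ can then be simulated, given $X$ and $C\ge Y$, for each subject who fails.

Fix $K\ge10$, $\kappa>0$, $a>0$ and $b\ge0$. Let $\mathcal P_2$ consist of the laws in model (2.1) that satisfy the next two conditions. The error law may be discrete or singular.

*Condition 3.* $Ee^{|m(X)|}+Ee^{|\varepsilon|}\le K$.

*Condition 4.* For $0<u<1$,
$$P(p\le u)\le(Ku)^a,\qquad P\{F(r-\kappa)\ge1-u\}\ge u^b/K.$$

The second inequality counts subjects who are very likely to fail at least $\kappa$ time units before their follow-up ends. Our last condition concerns the class, with $D\ge1$ and $q\ge0$.

*Condition 5.* $\mathrm{fat}(\gamma,\mathcal M_B)\le D(B/\gamma)^q$ for all $B\ge1$ and $0<\gamma\le B$.

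### 3.1 Construction of the estimator

Let $\phi_u(t)=t\{u-1(t<0)\}$ be the check function. Given $(X_i,C_i)$, the quantile function of $Y_i$ is $y_i(u)=\{m_i+Q(u)\}\wedge C_i$, where $m_i=m(X_i)$. With $\bar y_i=E(Y_i\mid X_i,C_i)$, direct integration gives
$$R_i(u):=\frac1uE[\phi_u\{Y_i-y_i(u)\}\mid X_i,C_i]=\bar y_i-\frac1u\int_0^u y_i(t)\,dt=\bar y_i-m_i-e(u)+z_i(u),\tag{3.1}$$
where
$$e(u)=\frac1u\int_0^uQ(t)\,dt,\qquad z_i(u)=\frac1u\int_0^u\{Q(t)-r_i\}_+\,dt.$$

The bias $z_i(u)$ vanishes when $p_i\ge u$. Hence a low level $u$ recovers the average of $m_i+e(u)$ even among heavily censored subjects. Differences between levels among lightly censored subjects recover $e(1)-e(u)$, and $e(1)=E\varepsilon$. It remains to learn which subjects may be used at which level.

*Step 1: levels and nets.* Take a sample of size $2n$, and set $B=3\log n$ and $J=\lceil\log_2n\rceil$. Replace $Y_i,C_i$ by $[Y_i]_{3B},[C_i]_{3B}$. Draw $u_1$ uniformly from $[1/4,1/2]$ and put $u_j=2^{1-j}u_1$ for $j\le J$. Draw training indices $i_1,\dots,i_n$ at random without replacement, and let $I$ be the remaining indices. Define
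$$\mathcal G=\{(g(X_i)+c)_{i\le2n}:g\in\mathcal M_B,\ |c|\le B\}.$$
For each scale $\gamma\in\{1,1/2,\dots,2^{-J}\}$, let $\mathcal C_\gamma\subset[-2B,2B]^{2n}$ be a smallest $\gamma$-net of $\mathcal G$ in the maximum norm. Let $\mathcal S_\gamma$ consist of the full index set and the sets
$$\{i:g_i>C_i+\gamma\},\qquad\{i:g_i\le C_i-\gamma\},\qquad g\in\mathcal C_\gamma.$$
Sets from different scales are treated as distinct.

*Step 2: weights.* The following rule takes binary labels $\xi_i$ and a threshold $\eta\le1/2$. Give each $S\in\mathcal S_\gamma$ two masses $A_S$ and $A'_S$, both initially $\{2(J+1)|\mathcal S_\gamma|\}^{-1}$. At step $t=1,\dots,n$, define for every index $i$
$$\omega_t(i)=\frac{\sum_{S\ni i}A'_S}{\sum_{S\ni i}(A_S+A'_S)},$$
where the sums run over all scales. Then, for each $S\ni i_t$, update
$$A_S\leftarrow A_S\Big[1+\tfrac18\omega_t(i_t)(2\eta-\xi_{i_t})\Big],\qquad A'_S\leftarrow A'_S\Big[1-\tfrac18\{1-\omega_t(i_t)\}(2\eta-\xi_{i_t})\Big].$$
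The output is $\omega_i=n^{-1}\sum_t\omega_t(i)$ for $i\in I$.

Let $\omega^j$ be the output for labels $\Delta_i$ and threshold $u_j$. Let $1-\nu^j$ be the output for labels $1-\Delta_i$ and threshold $u_j/5$. Put
$$w_i^j=\omega_i^j\prod_{l<j}(1-\omega_i^l)\quad(j<J),\qquad w_i^J=\prod_{l<J}(1-\omega_i^l),$$
so that $\sum_jw_i^j=1$.

*Step 3: minimal losses.* For weights $w$ on $I$, write $|w|=\sum_{i\in I}w_i$ and
$$\hat R(w,u)=\frac1{u|w|}\inf_{g\in\mathcal G}\sum_{i\in I}w_i\,\phi_u(Y_i-g_i\wedge C_i),$$
with $\hat R=0$ if $|w|=0$. The estimator is
$$\begin{aligned}\hat\mu={}&\frac1n\sum_{i\in I}Y_i+\sum_{j=1}^J\frac{|w^j|}n\Big\{\hat R(\nu^1,u_j)-\hat R(\nu^1,1-u_1)-\hat R(w^j,u_j)\Big\}\\&+\sum_{k=2}^J\Big[\hat R(\nu^k,1-u_{k-1})-\hat R(\nu^k,1-u_k)\Big]_{8Bu_k}.\end{aligned}\tag{3.2}$$
It uses the class $\mathcal M$, but none of $K,\kappa,a,b$.

### 3.2 Rate of convergence and asymptotic normality

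With the convention $1/0=\infty$, define
$$\rho=\min\Big\{\frac2{2+q},\frac1q\Big\},\qquad\beta=\min\Big\{\rho,\frac a{1+a},\frac1{1+b}\Big\}.$$

**Theorem 3.1.** *Let $\mathcal M$ be any class satisfying Condition 5. There is a constant $c$, depending only on $K,\kappa,a,b,q$, such that for $n\ge\max(D,3)$,*
$$\sup_{\mathcal P_2}E|\hat\mu-\mu|\le c(\log n)^c\big\{n^{-1/2}+(D/n)^\beta\big\}.$$

For confidence intervals we use group means, as in Ibragimov and Müller (2010). Divide a sample of size $n$ into $G=\lceil\exp\sqrt{\log n}\rceil$ groups of size $2\lfloor n/(2G)\rfloor$. Compute (3.2) independently in each group. Let $\bar\mu$ and $\hat s$ be the mean and standard deviation of the $G$ values.

**Theorem 3.2.** *Suppose Condition 5 holds with fixed $D$, and that $q<2$, $a>1$ and $b<1$. Uniformly over the laws in $\mathcal P_2$ with $\mathrm{var}\{m(X)\}\ge1/K$,*
$$\frac{\bar\mu-\mu}{\hat s/\sqrt G}\to N(0,1)\ \text{ in distribution},$$
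*and $\hat s/\sqrt G=O_p\{n^{-1/2}(\log n)^c\}$ for some $c$.*

### 3.3 Lower bounds

Let $\mathcal R_n=\inf_{\tilde\mu}\sup_{\mathcal P_2}E|\tilde\mu-\mu|$. The infimum is over all estimators, possibly randomized, based on $n$ observations.

**Theorem 3.3.** *Let $\mathcal M$ be convex and symmetric.*

*(i) For each integer $k\ge2$ there are $c_k>0$ and $N_k$ such that, if $\gamma\le1/2$ and $\mathrm{fat}(\gamma,\mathcal M)>N\ge N_k$, then*
$$\mathcal R_n\ge c_k\,\gamma\min\{1,N^{1-1/k}/n\}.$$

*(ii) If $\mathrm{fat}(\gamma,\mathcal M)\ge2$ for some $\gamma>0$, then for some $c>0$ and all large $n$,*
$$\mathcal R_n\ge c\,n^{-\min\{1/2,\ a/(1+a),\ 1/(1+b)\}}.$$

*(iii) If Condition 5 holds with $q>0$ and fixed $D$, and $\liminf_{\gamma\downarrow0}\gamma^q\,\mathrm{fat}(\gamma,\mathcal M)>0$, then*
$$\mathcal R_n=n^{-\min\left\{\frac12,\ \frac1q,\ \frac a{1+a},\ \frac1{1+b}\right\}+o(1)}.\tag{3.3}$$

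Theorem 2.1 assumes a smooth error law, and Theorem 3.1 assumes recorded follow-up limits. The next result shows that one cannot drop both.

**Proposition 3.1.** *Let $\mathcal M$ be convex and symmetric, with an infinite-dimensional span. If only $(Y,\Delta,X)$ is observed, the minimax risk over $\mathcal P_2$ does not tend to zero.*

## 4 Examples

*Smooth regression.* A Hölder ball of order $s$ on $[0,1]^d$ has fat-shattering dimension of order $\gamma^{-d/s}$. If $a\ge1$ and $b\le1$, the minimax rate is $n^{-\min(1/2,\,s/d)+o(1)}$. The parametric exponent is therefore attainable exactly when $s\ge d/2$.

*Linear models of growing dimension.* Let $\mathcal M$ be a linear space of dimension $D$, with $2\le D\le n$, so that $q=0$. Take $b=0$ and restrict to laws with $p\ge1/K$, for which every $a$ is allowed. The constructions for Theorem 3.3(i) and for the $n^{-1/2}$ bound satisfy this restriction. Hence the minimax rate is $(n^{-1/2}+D/n)\,n^{o(1)}$, with no condition on the design matrix.

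*A wide covariate range.* Let $C$ be constant, $\varepsilon\sim N(0,1)$ and $m(X)\sim N(0,\sigma^2)$. Suppose $\mathcal M$ has $q\le2$; the monotone functions of one variable, with $q=1$, are an example. Both probabilities in Condition 4 equal $u^{1/\sigma^2+o(1)}$ as $u\downarrow0$, so any $a<1/\sigma^2<b$ is allowed. In terms of the explained variation $R^2=\sigma^2/(1+\sigma^2)$, Theorem 3.1 gives
$$E|\hat\mu-\mu|\le n^{-\min(R^2,\,1-R^2)+o(1)}.$$
By Theorem 3.3(ii), this exponent cannot be improved uniformly over laws with these tail exponents. A wider range of risk supplies more fully followed subjects, but also more subjects who never fail during the study. The two effects balance at $R^2=1/2$.

## 5 Concluding remarks

Estimating the mean from short follow-up requires an error law shared across subjects and a regression class of limited complexity. Linearity is one way to limit complexity. Among convex symmetric classes, Theorem 2.1 identifies all the ways, and (3.3) gives their cost.

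The results have some limits. The rate is determined up to a factor $n^{o(1)}$, and we do not claim semiparametric efficiency. It is a worst case over designs, follow-up limits and error laws. In particular, the term $1/q$ comes from error laws whose scale shrinks with $n$, so a fixed smooth error law or a well-conditioned linear design may permit faster rates. The estimator uses nets and global minimization, and we have not addressed its computation. Finally, the assumption of a common error tail cannot be checked for subjects whose follow-up ends before that tail.

## 6 Proofs of technical results

### 6.1 Technical lemmas

We use the following consequence of Lemma 3.5 of Alon et al. (1997). On any $n$ points, and for $0<\gamma\le B$, a class $\mathcal H$ of $[-B,B]$-valued functions has a $\gamma$-net in the maximum norm whose log cardinality is at most
$$c\{1+\mathrm{fat}(\gamma/4,\mathcal H)\}\log^2(enB/\gamma),\tag{6.1}$$
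where $c$ is universal. Note also that $\mathrm{fat}(\gamma,\mathcal M_B)\le\mathrm{fat}(\gamma,\mathcal M)$.

**Lemma 6.1.** *Let $V_t$ be a finite adapted sequence with $|V_t|\le1/s$, and let $E_t$ denote expectation given the past. With probability at least $1-e^{-x}$,*
$$\sum_tV_t\ge\sum_t(E_tV_t-sE_tV_t^2)-x/s.$$

*Proof.* Since $e^y\le1+y+y^2$ for $|y|\le1$, the products of the factors $\exp(-sV_t+sE_tV_t-s^2E_tV_t^2)$ form a supermartingale. Apply Markov's inequality. $\square$

**Lemma 6.2.** *In Step 2, condition on all $(X_i,C_i)$, and suppose the labels are independent with means $\theta_i$. Let $S$ have initial masses $e^{-h}$. With probability at least $1-2e^{-x}$,*
$$\sum_{i\in I\cap S}\omega_i\le64(h+x)/\eta\qquad\text{if }\theta_i\le\eta\text{ on }S,\tag{6.2}$$
$$\sum_{i\in I\cap S}(1-\omega_i)\le10\,\#\{i\in S:\theta_i<5\eta\}+22(h+x)/\eta.\tag{6.3}$$

*Proof.* By the definition of $\omega_t$, each update preserves the total mass. Every mass therefore stays in $(0,1]$. Put
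$$f_t=1_S(i_t)\,\omega_t(i_t),\qquad f_t'=1_S(i_t)\{1-\omega_t(i_t)\}.$$
Take logarithms of the final masses. Using $\log(1+y)\ge y-y^2$ for $|y|\le1/2$, and $(2\eta-\xi)^2\le2\eta+\xi$, we get
$$\sum_tf_t\big(\tfrac74\eta-\tfrac98\xi_{i_t}\big)\le8h,\qquad\sum_tf'_t\big(\tfrac78\xi_{i_t}-\tfrac94\eta\big)\le8h.$$
We apply Lemma 6.1 with $s=1/8$ to each sum.

If $\theta_i\le\eta$ on $S$, a summand of the first sum has conditional mean at least $\frac58\eta E_tf_t$ and conditional second moment at most $3\eta E_tf_t$. Hence
$$\sum_tE_tf_t\le32(h+x)/\eta.$$

A summand of the second sum has conditional second moment at most $E_t\{f'_t(\theta_{i_t}+3\eta)\}$. Hence $\sum_tE_t\{f'_t(\theta_{i_t}-4\eta)\}\le11(h+x)$. Now $\theta-4\eta\ge\eta-5\eta1(\theta<5\eta)$, and each index has conditional probability at most $1/n$ of being drawn. Therefore
$$\sum_tE_tf'_t\le5\,\#\{i\in S:\theta_i<5\eta\}+11(h+x)/\eta.$$

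Finally, $i_t$ is uniform on at most $2n$ remaining indices, and these include $I$. Thus $\sum_{i\in I\cap S}\omega_t(i)\le2nE_tf_t$, and likewise for $1-\omega_t$. Averaging over $t$ proves both bounds. $\square$

For the next two lemmas, assume Condition 5, $D\le n$, and
$$m\in\mathcal M_B,\qquad|\varepsilon|\le B,\qquad|C|\le3B.\tag{6.4}$$
Write $\varepsilon_i=Q(U_i)$ with independent uniform $U_i$, so that $Y_i=y_i(U_i)$. Let $\mathcal F$ be generated by all $(X_i,C_i)$, by $u_1$, and by the training indices and their outcomes. All weights are $\mathcal F$-measurable. Given $\mathcal F$, the $U_i$ with $i\in I$ are independent and uniform.

From here on, $\lesssim$ hides constants and powers of $\log n$ that depend only on $K,\kappa,a,b,q$. Put
$$H_\gamma=\log|\mathcal C_\gamma|+4\log n,\qquad\Psi(N)=D+D^\rho N^{1-\rho}.$$
By (6.1), $H_\gamma\lesssim D\gamma^{-q}$. We also use $\rho\le1$ and $q\rho\le1$.

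**Lemma 6.3.** *Outside an event in $\mathcal F$ of probability $\lesssim n^{-2}$, the following hold for all $j\le J$.*

*(i) If $(w,u)=(w^j,u_j)$ with $j<J$, or $(w,u)=(\nu^j,1-u_j)$, then*
$$\sum_{i\in I}w_i\{Q(u)-r_i\}_+\lesssim\Psi(u_j|w|)/u_j.$$

*(ii) $\sum_{i\in I}(1-\omega_i^j)\lesssim\#\{i\le2n:p_i<5u_j\}+D/u_j$.*

*(iii) $\#\{i\in I:r_i\ge Q(1-u_j/5)+\kappa\}-|\nu^j|\lesssim D/u_j$.*

*Proof.* Apply Lemma 6.2 to all runs of Step 2 and all $S\in\mathcal S_\gamma$, with $x=H_\gamma$. The initial masses satisfy $h\lesssim H_\gamma$.

For (i), choose $g\in\mathcal C_\gamma$ within $\gamma$ of $(m_i+Q(u))_i$. Then
$$\{i:Q(u)-r_i>2\gamma\}\subset\{i:g_i>C_i+\gamma\}\subset\{i:p_i<u\}.$$
Use (6.2) for $w^j\le\omega^j$, and (6.3) for $\nu^j$. With $N=u_j|w|$, both give
$$u_j\sum_iw_i1\{Q(u)-r_i>2\gamma\}\lesssim\min(N,D\gamma^{-q})\le N^{1-\rho}D^\rho/\gamma.$$
For $x\le5B$ we have $x_+\le2/n+5B\sum_\gamma\gamma1(x>2\gamma)$. Summing over scales proves (i).

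Part (ii) is (6.3) for the full index set at scale one.

For (iii), take the largest scale $\gamma\le\kappa/2$, which exists for large $n$. Choose $g\in\mathcal C_\gamma$ within $\gamma$ of $(m_i+Q(1-u_j/5))_i$. The set $\{i:g_i\le C_i-\gamma\}$ contains the set counted in (iii), and $1-p_i\le u_j/5$ on it. Apply (6.2) to $1-\nu^j$. $\square$

The next lemma replaces the usual assumption that the error density is positive at the fitted quantile. For $0<u<1$, put $\eta=u\wedge(1-u)$ and
$$M(u)=\max\Big\{4B,\ \eta\sup_{t\ne u}\frac{|Q(t)-Q(u)|}{|t-u|}\Big\}.$$
The supremum is at most twice the Hardy–Littlewood maximal function of the measure $dQ$, whose mass is at most $2B$. By the weak $(1,1)$ inequality, it exceeds $x$ on a set of Lebesgue measure at most $cB/x$. Each $u_j$ is uniform on $[2^{-j-1},2^{-j}]$. Consequently $M=\max_j\max\{M(u_j),M(1-u_j)\}$ satisfies
$$P(M>x)\lesssim1/x,\qquad E\{M1(M\le n^2)\}\lesssim1.\tag{6.5}$$

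**Lemma 6.4.** *Let $w\in[0,1]^I$, with $|w|>0$, and $u$ be $\mathcal F$-measurable. Put $N=\eta|w|$ and*
$$\bar R(w,u)=\frac{\sum_iw_iR_i(u)}{|w|},\qquad\zeta(w,u)=\frac{\sum_iw_i\phi_u\{Y_i-y_i(u)\}}{u|w|}-\bar R(w,u).$$
*Then $0\le\hat R\le2B$. Given $\mathcal F$, the variable $\zeta$ has mean zero and $u|w|\,\|\zeta\|_4\lesssim1+\sqrt N$. Outside an event of conditional probability $\lesssim n^{-2}$,*
$$u|w|\,|\hat R-\bar R-\zeta|\lesssim M(u)\Psi(N).\tag{6.6}$$

*Proof.* The choice $g_i=m_i-B$ gives $0\le Y_i-g_i\wedge C_i\le2B$, and hence $\hat R\le2B$. The choice $g_i=m_i+Q(u)$ gives $\hat R\le\bar R+\zeta$.

For the reverse inequality, condition on $\mathcal F$, abbreviate $y_i=y_i(u)$, and define
$$\psi_i(x)=\begin{cases}\phi_u(Y_i-x),&|U_i-u|\le\eta,\\ \{u-1(U_i<u)\}(Y_i-x),&\text{otherwise.}\end{cases}$$
Then $\psi_i(x)\le\phi_u(Y_i-x)$, with equality at $x=y_i$. The function $\psi_i$ is $W_i$-Lipschitz, where $W_i=1$ in the first case and $W_i=\eta$ in the second. Thus $W_i\le1$ and $EW_i\le3\eta$. Also $|\psi_i(y_i)|\le2BW_i$, so $E(u|w|\zeta)^4\lesssim N^2+N$. This proves the moment bound.

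We next show that
$$E\{\psi_i(y_i+t)-\psi_i(y_i)\}\ge\frac{\eta t^2}{2M(u)},\qquad|t|\le4B.\tag{6.7}$$
For $t>0$, the difference inside the expectation equals
$$-t\{u-1(U_i<u)\}+(t-|Y_i-y_i|)_+\,1(u<U_i\le u+\eta).$$
The first term has mean zero. Since $|Y_i-y_i|\le M(u)|U_i-u|/\eta$ and $t\le M(u)$, the second has mean at least
$$\int_0^\eta\{t-M(u)s/\eta\}_+\,ds=\frac{\eta t^2}{2M(u)}.$$
The case $t<0$ is the same, using $u-\eta\le U_i<u$.

Let $N'=\max(N,D)$. Let $\gamma_0\ge\gamma_1$ be the smallest scales not below $(D/N')^{1/(2+q)}$ and $(D/N')^\rho$, respectively. Put
$$Z(g)=\sum_iw_i\{\psi_i(g_i\wedge C_i)-\psi_i(y_i)\}.$$
It suffices to show that $-Z(g)\lesssim M(u)\Psi(N)$ for all $g\in\mathcal G$. We approximate $g$ at the scales from $\gamma_0$ down to $\gamma_1$.

*The coarsest scale.* For $g\in\mathcal C_{\gamma_0}$, put $t_i=g_i\wedge C_i-y_i$. The $i$th summand of $Z(g)$ is bounded by $4B$ and has second moment at most $3\eta w_it_i^2$. Apply Lemma 6.1 with $s=1/\{6M(u)\}$ and use (6.7). With probability at least $1-n^{-4}$, for every such $g$,
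$$-Z(g)\le6M(u)H_{\gamma_0}\lesssim M(u)N'(D/N')^{2/(2+q)}\le M(u)\Psi(N).$$

*The intermediate scales.* Let $\gamma_1\le\gamma<\gamma_0$. Bernstein's inequality and a union bound show that, with probability at least $1-n^{-4}$,
$$\Big|\{Z(g)-Z(g')\}-E\{Z(g)-Z(g')\}\Big|\le c\gamma\big(\sqrt{NH_\gamma}+H_\gamma\big)\tag{6.8}$$
for all $g\in\mathcal C_\gamma$ and $g'\in\mathcal C_{2\gamma}$ at distance at most $3\gamma$. In this range $D\gamma^{-q}\le N'$, so the right side is $\lesssim\gamma^{1-q/2}\sqrt{N'D}$. This is monotone in $\gamma$, and it is $\lesssim\Psi(N)$ at both $\gamma_0$ and $\gamma_1$.

*The finest scale.* Bernstein's inequality also gives $\sum_iw_iW_i\lesssim N'$ with probability at least $1-n^{-4}$. Replacing $g$ by a vector within $\gamma_1$ then changes both $Z$ and $EZ$ by $\lesssim\gamma_1N'\lesssim\Psi(N)$.

Thus, if $g^0\in\mathcal C_{\gamma_0}$ approximates $g\in\mathcal G$, the centered process $Z-EZ$ differs at $g$ and $g^0$ by $\lesssim\Psi(N)$. To combine this with the coarsest scale we use that step in centered form. The same application of Lemma 6.1, now with $s=1/\{12M(u)\}$, gives
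$$Z(g^0)-EZ(g^0)\ge-\frac{\eta}{4M(u)}\sum_iw_i(t_i^0)^2-12M(u)H_{\gamma_0},$$
where $t_i^0=g_i^0\wedge C_i-y_i$. By (6.7) and $t_i^2\ge(t_i^0)^2/2-\gamma_0^2$,
$$EZ(g)\ge\frac\eta{4M(u)}\sum_iw_i(t_i^0)^2-N\gamma_0^2.$$
The quadratic terms cancel when these are added, and $N\gamma_0^2\lesssim\Psi(N)$. Hence $-Z(g)\lesssim M(u)\Psi(N)$, which proves (6.6). $\square$

### 6.2 Proof of Theorem 2.1

Assume (i). We first fit the observable law, and then show that a good fit determines the conditional mean.

Let $\mathcal H$ be the set of distribution functions with a $K$-Lipschitz density and second moment at most $K$. For $H\in\mathcal H$ and a function $g$, put
$$\ell_{g,H}=H'\{Y-g(X)\}^\Delta\,[1-H\{Y-g(X)\}]^{1-\Delta},\qquad\ell_0=\ell_{m,F}.$$
Given $(X,C)$, this is a probability density of $(Y,\Delta)$, and it is bounded by $1+\sqrt K$. Fix $0<\lambda<1$ and $B\ge1$. Let $(\hat g,\hat H)$ maximize $\mathbb P_n\log(\ell_{g,H}+\lambda)$ over $\mathcal M_B\times\mathcal H$ to within $1/n$, where $\mathbb P_n$ is the empirical measure. Write $\hat\ell$ for the fitted density.

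By tightness and the Arzelà–Ascoli theorem, $\mathcal H$ is totally bounded in the norm $\|H\|_\infty+\|H'\|_\infty$. The criterion is bounded, and it is Lipschitz in this norm and in $g(X)$. By (6.1), its empirical entropy at every fixed radius is $o(n)$. Symmetrization and Hoeffding's inequality then give a uniform law of large numbers, in expectation and uniformly over $P$. Comparison with $([m]_B,F)$ yields
$$E\,P\log\frac{\hat\ell+\lambda}{\ell_0+\lambda}\ge-o(1)-\frac K{B^2}\log\frac{2+\sqrt K}\lambda.$$

Let $h^2(X,C)=\int(\hat\ell^{1/2}-\ell_0^{1/2})^2$ be the conditional squared Hellinger distance. Since $\log x\le2(\sqrt x-1)$,
$$P\log\frac{\hat\ell+\lambda}{\ell_0+\lambda}\le-Ph^2+2P\Big(\frac\lambda{\ell_0+\lambda}\Big)^{1/2}.$$
The last term tends to zero uniformly as $\lambda\downarrow0$, because $P(\ell_0\le t)\le t+2Rt+K/R^2$ for all $t,R>0$. A diagonal choice of $\lambda=\lambda_n$ and $B=B_n$ therefore gives
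$$\sup_{\mathcal P_1}E\,Ph^2\to0.\tag{6.9}$$

Put $\delta=\hat g-m$, and let $\hat Q$ be the quantile function of $\hat H$. Total variation is at most $h$, so
$$|\hat H\{s-\delta(X)\}-F(s)|\le h(X,C)\qquad\text{for all }s\le r.$$
Fix $0<u<1/4$, put $t=u^4$, and let $z\in\{u,1-u\}$. On the set $\{h\le t,\ p\ge z\}$, inversion gives
$$Q(v-t)\le\delta(X)+\hat Q(v)\le Q(v+t),\qquad t<v<z-t.$$
Let $c_z$ be the average of $Q-\hat Q$ over $(t,z-t)$. Integrating and using $\int Q^2\le K$, we obtain on this set
$$|\delta(X)-c_z|\le\frac{2\sqrt{2Kt}}{z-2t}=O(u).$$
Here and below the constants depend only on $K$.

By (6.9), $P(h>t)<\min\{u,\pi(u)\}$ with probability tending to one uniformly. The set for $z=1-u$ is then nonempty, and it lies in the set for $z=u$. Hence $c_u-c_{1-u}=O(u)$. By the Cauchy–Schwarz inequality, $c_{1-u}$ is within $O(\sqrt u)$ of $\int_0^1(Q-\hat Q)$.

It follows that $\tilde m=\hat g+\int_0^1\hat Q$ is within $c\sqrt u$ of $E(T\mid X)$ on $\{h\le t,\ p\ge u\}$. Let $A$ be the covariate set on which this bound fails. Then
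$$E\{1_A\,E(\Delta\mid X)\}=E(1_A\,p)\le u+P(h>t)\le2u,$$
so $P_X(A)\le\alpha(\sqrt u)+2\sqrt u$. Since $u$ is arbitrary, $\tilde m$ converges in measure, uniformly over $\mathcal P_1$. The targets have uniformly bounded second moments, so truncating $\tilde m$ at a level that grows slowly enough proves (ii).

To deduce (iii), compute $\hat m_n$ on half of the sample and average it over the other half. The implication from (iii) to (i) is proved in Section 6.5. $\square$

### 6.3 Proof of Theorem 3.1

Let $\delta_n=(D/n)^\beta\ge1/n$. For large $n$ we prove the stronger statement that there is a variable $L_n$ with $EL_n=0$ and
$$E|\hat\mu-\mu-L_n|\lesssim\delta_n,\qquad\|L_n\|_4\lesssim n^{-1/2}+\delta_n,\qquad EL_n^2\ge\mathrm{var}\{[m(X)]_B\}/n.\tag{6.10}$$
Bounded $n$ is covered by enlarging the constant in the theorem.

*Reduction to (6.4).* Replace $m,\varepsilon,C$ by $[m]_B,[\varepsilon]_B,[C]_{3B}$. By Condition 3, the mean changes by at most $Kn^{-3}$. The input to the estimator changes with probability at most $2Kn^{-2}$. Since $|\hat\mu|\lesssim n$ for all data, the total cost is $\lesssim1/n$. We now work in the truncated model, where $|\hat\mu|\lesssim1$.

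Where $|m(X)|\le B$, truncation lowers $p$ and $F(r-\kappa)$ by at most $Kn^{-3}$. Since $u_j\ge1/(4n)$, Condition 4 and Bernstein's inequality give, outside an event of probability $\lesssim n^{-2}$,
$$\#\{i\le2n:p_i<5u_j\}\lesssim1+nu_j^a,$$
$$\#\{i\in I:r_i\ge Q(1-u_j/5)+\kappa\}\ge c\,nu_j^b-c'\log n.$$
Let $\Omega\in\mathcal F$ be the event on which these bounds and Lemma 6.3 hold for all $j$. Put
$$u_*=(D/n)^{1/(1+a)},\qquad v_*=(\Lambda D/n)^{1/(1+b)},$$
where $\Lambda$ is a sufficiently large multiple of a power of $\log n$. On $\Omega$,
$$\sum_{l\ge j}|w^l|\lesssim nu_j^a+D/u_j,\qquad|\nu^k|\ge\tfrac c2\,nu_k^b\quad\text{if }u_k\ge v_*.\tag{6.11}$$
The first bound is trivial for $j=1$. For $j\ge2$ it follows from $\sum_{l\ge j}w_i^l\le1-\omega_i^{j-1}$.

If $v_*>1/4$, then $1\lesssim\delta_n$, and (6.10) holds with $L_n=n^{-1}\sum_I\{m_i-Em(X)\}$. We may therefore assume $v_*\le1/4$, so that $|\nu^1|$ is of order $n$ on $\Omega$.

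*Targets of the terms in (3.2).* Replace $\hat R$ by $\bar R$, and omit the biases $z_i$ and the truncation. By (3.1), the $j$th low-level term and the $k$th high-level term become
$$\frac1n\sum_{i\in I}w_i^j\{m_i+e(1-u_1)-\bar y_i\}\qquad\text{and}\qquad e(1-u_k)-e(1-u_{k-1})\in[0,4Bu_k].$$
Call these their targets. The targets and $n^{-1}\sum_I\bar y_i$ add up to $n^{-1}\sum_Im_i+e(1-u_J)$. Moreover $0\le E\varepsilon-e(1-u_J)\le2B/n$.

We now compare each term with its target, on $\Omega$ and on the events where (6.6) holds.

*Low levels.* Let $j_*$ be the first index with $u_j<u_*$. It exists because $u_J\le1/n$, and it satisfies $u_{j_*}\ge u_*/4$. By (6.11), the terms with $j\ge j_*$ and their targets have total absolute size $\lesssim u_*^a\le\delta_n$.

For $j<j_*$, put $N_j=nu_j^{1+a}\ge D$. Then $|w^j|\lesssim nu_j^a$, and $u_j|\nu^1|$ is at least a constant times $N_j$. Define
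$$\zeta_j^-=\frac{|w^j|}n\{\zeta(\nu^1,u_j)-\zeta(\nu^1,1-u_1)-\zeta(w^j,u_j)\},$$
with $\zeta_j^-=0$ if $|w^j|=0$. We have $0\le z_i(u)\le\{Q(u')-r_i\}_+$ for $u\le u'$. Lemmas 6.3(i) and 6.4 therefore give
$$|\text{term}-\text{target}-\zeta_j^-|\lesssim Mu_j^a(D/N_j)^\rho,\qquad\|\zeta_j^-\|_4\lesssim u_j^aN_j^{-1/2},$$
where the norm is conditional on $\mathcal F$. Both bounds are powers of $u_j$, so they are largest at $u_*$ or at $1$. They are thus $\lesssim M\delta_n$ and $\lesssim n^{-1/2}+\delta_n$, respectively.

*High levels.* The terms with $u_k<v_*$ and their targets have total absolute size $\lesssim v_*\lesssim\delta_n$.

For $k\ge2$ with $u_k\ge v_*$, put $N'_k=nu_k^{1+b}\ge D$ and
$$\zeta_k^+=\zeta(\nu^k,1-u_{k-1})-\zeta(\nu^k,1-u_k).$$
Since $z_i$ is the running average of a nonnegative nondecreasing function,
$$0\le z_i(1-u_k)-z_i(1-u_{k-1})\le2u_k\{Q(1-u_k)-r_i\}_+.$$
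By (6.11) and the same two lemmas, the untruncated term differs from its target plus $\zeta_k^+$ by $\lesssim Mu_k(D/N'_k)^\rho$. Also $\|\zeta_k^+\|_4\lesssim u_k(N'_k)^{-1/2}$.

Truncation is 1-Lipschitz and the target lies in $[0,4Bu_k]$. It therefore adds an error of at most
$$|\zeta_k^+|\,1(|\zeta_k^+|>4Bu_k)\le(\zeta_k^+)^2/(4Bu_k),$$
whose conditional mean is $\lesssim u_k/N'_k\le u_k(D/N'_k)^\rho$. Evaluating at $v_*$ and at $1$ again gives the bounds $M\delta_n$ and $n^{-1/2}+\delta_n$.

*Conclusion.* Set
$$L_n=\frac1n\sum_{i\in I}\{m_i-Em(X)\}+\frac1n\sum_{i\in I}(Y_i-\bar y_i)+1_\Omega\Big(\sum_{j<j_*}\zeta_j^-+\sum_{k\ge2:\,u_k\ge v_*}\zeta_k^+\Big).$$
The first sum is $\mathcal F$-measurable, and the rest has conditional mean zero. This gives $EL_n=0$ and the variance bound in (6.10). The fourth moment bound follows from the estimates above.

On the good events intersected with $\{M\le n^2\}$, the expected absolute remainder is $\lesssim\delta_n$ by (6.5). The complement has probability $\lesssim n^{-2}$, and $\|\hat\mu-\mu-L_n\|_2\lesssim1$. By the Cauchy–Schwarz inequality, it contributes $\lesssim1/n$. This proves (6.10) and the theorem. $\square$

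### 6.4 Proof of Theorem 3.2

The assumptions give $\beta>1/2$. Each group has size $2n'$, with $n'=n^{1-o(1)}$. By (6.10), the group estimates can be written as $\mu+L^{(g)}+e^{(g)}$, where the $L^{(g)}$ are independent, identically distributed and centered.

For large $n$, their variance satisfies $1/(2Kn')\le\sigma_n^2\lesssim1/n'$. The ratio $E(L^{(g)})^4/\sigma_n^4$ is bounded by a multiple of a power of $\log n$, and hence is $o(G)$. Lyapunov's theorem gives a standard normal limit for $\sum_gL^{(g)}/(\sigma_n\sqrt G)$. Chebyshev's inequality shows that the sample variance of the $L^{(g)}$, divided by $\sigma_n^2$, tends to one in probability.

Finally, $E\sum_g|e^{(g)}|\lesssim G(n')^{-\beta}$, which is smaller than $\sigma_n$ by a power of $n$. The remainders therefore affect neither limit. All bounds are uniform, and $\sigma_n/\sqrt G\lesssim n^{-1/2}$. $\square$

### 6.5 Proof of Theorem 3.3 and the converse in Theorem 2.1

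We use a standard fact: a convex symmetric class realizes every vector of $[-\gamma,\gamma]^{N+1}$ on a $\gamma$-shattered set $x_0,\dots,x_N$. Indeed, no hyperplane separates a point of $s+[-\gamma,\gamma]^{N+1}$ from the convex hull of the shattering vectors. Averaging this cube with its negative centers it at zero.

For $\gamma\le1/2$, let $F_\gamma$ be the law of $\gamma\varepsilon_0$, where $\varepsilon_0$ has density $e^t/2$ for $t\le0$ and $(2-t)_+/4$ for $t>0$. Then $F_\gamma$ has a Lipschitz density and $F_\gamma(1)=1$.

*Part (i).* Take $F=F_\gamma$ and $w=\min\{1/2,N^{1-1/k}/(4n)\}$. Put mass $1-w$ at $x_0$, with $m(x_0)=0$ and $C=1+\kappa$. Put mass $w/N$ at each other $x_j$, with $C=0$ and
$$m(x_j)=-\gamma\log\theta_j,\qquad\theta_j\in[1/2,1].$$
All these laws lie in $\mathcal P_2$. They satisfy $p\ge1/4$, and $F(r-\kappa)=1$ with probability at least $1/2$. For $j\ge1$,
$$P(T\le t\mid X=x_j)=\theta_je^{t/\gamma}/2,\qquad t\le0.$$
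The law of an observation at $x_j$ is therefore affine in $\theta_j$.

Under each of two priors, take the $\theta_j$ independent and identically distributed. They put mass $2^{1-k}\binom kl$ at $1/2+l/(2k)$, for $0\le l\le k$, with $l$ even under the first prior and odd under the second. A $k$th finite difference annihilates polynomials of degree below $k$, so the priors have the same first $k-1$ moments. The $k$th derivative of the logarithm has constant sign, so their values of $E\log\theta_j$ differ by some $d_k>0$.

Given the covariates, the two mixture laws of the data coincide unless some $x_j$ with $j\ge1$ appears at least $k$ times. Their total variation distance is thus at most $N(nw/N)^k\le1/16$.

The prior means of $\mu$ differ by $w\gamma d_k$, and its prior standard deviations are at most $w\gamma/\sqrt N$. For $N\ge N_k$, each prior puts probability at least $7/8$ on the event that $\mu$ is within $w\gamma d_k/4$ of its prior mean. Threshold any estimator at the midpoint of the two means. The two error probabilities of this test add up to at least $15/16$. Under one of the priors, the estimator must then err by at least $w\gamma d_k/4$ with probability at least $1/4$. This proves (i).

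*The converse in Theorem 2.1.* If $\mathrm{fat}(\gamma,\mathcal M)=\infty$ for some $\gamma$, we may assume $\gamma\le1/2$. Use the construction above with $k=2$ and $N\ge\max(4n^2,N_2)$. All its laws lie in one class $\mathcal P_1$, with $\alpha(u)=4u$, $\pi=1/2$ and $K$ depending only on $\gamma$. The risk is bounded away from zero, even when $F$ is known.

*Part (ii).* We give three pairs of laws that lie in $\mathcal P_2$ for large $n$. Within each pair, the laws of the sample have total variation distance at most $1/2$. The risk is then at least a constant times the difference of the means.

First, take $m=0$ and $C=1+\kappa$. Let $\varepsilon$ be Bernoulli with mean $1/2$ or $1/2+cn^{-1/2}$, for a small $c$. This gives $n^{-1/2}$.

Second, let $u=(2n)^{-1/(1+a)}$ and $F=F_\gamma$, with $\gamma\le1/2$. Put mass $1-u^a$ at $x_0$, with $m(x_0)=0$ and $C=1+\kappa$. Put mass $u^a$ at $x_1$, with $C=\gamma\log(2u)$ and $m(x_1)$ equal to $0$ or $\gamma\log2$. At $x_1$ we have $p=u$ or $p=u/2$, so Condition 4 holds. The distance for one observation is at most $u^{1+a}$, and the means differ by $u^a\gamma\log2$.

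Third, let $v=(2n)^{-1/(1+b)}$ and $m=0$. Let $\varepsilon=0$ with probability $1-v$, and put the remaining mass at $\kappa+1$ or at $\kappa+2$. Let $C=2\kappa+2$ with probability $v^b$, and $C=\kappa$ otherwise. Then $F(r-\kappa)\ge1-v$ always, and $F(r-\kappa)=1$ with probability $v^b$, so Condition 4 holds. The distance for one observation is $v^{1+b}$, and the means differ by $v$.

*Part (iii).* Theorem 3.1 gives the upper bound, since $\min(1/2,\rho)=\min(1/2,1/q)$. In part (i), take $N=\lceil n^{k/(k-1)}\rceil$ and $\gamma$ a small multiple of $N^{-1/q}$. This gives a lower bound of order $n^{-k/\{(k-1)q\}}$ for every $k$. Together with (ii), it proves (3.3). $\square$

### 6.6 Proof of Proposition 3.1

For every $N$ there are $N$ points on which the span of $\mathcal M$ realizes all of $\mathbb R^N$. By convexity and symmetry, $\mathcal M$ realizes a cube $[-\gamma,\gamma]^N$ there, and we may take $\gamma\le1/32$. Let $X$ be uniform on these points, and draw the values of $m$ independently and uniformly from $[0,\gamma]$.

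Put $C=m(X)+V$, with $V$ independent of $(X,\varepsilon)$. For a small $t>0$, consider two hypotheses.

- The error equals $-1,0,1$ with probabilities $1/2,1/4,1/4$, and $V$ equals $-t$ or $1+\kappa$ with equal probabilities.
- The error equals $-1,0,1$ with probabilities $1/2,1/8,3/8$, and $V$ equals $0$ or $1+\kappa$ with probabilities $2/3,1/3$.

Both give laws in $\mathcal P_2$, and their means differ by at least $1/8-1/32$. Under both, $(Y-m(X),\Delta)$ equals $(-1,1),(0,1),(1,1)$ with probabilities $1/2,1/8,1/8$. The remaining mass is at $(-t,0)$ under the first hypothesis and at $(0,0)$ under the second.

If no covariate value is repeated, the $m(X_i)$ are independent and uniform. The two mixture laws of the sample therefore have total variation distance at most $n^2/N+nt/\gamma$. Taking $N$ large and then $t$ small makes this less than $1/2$, which bounds the risk away from zero. $\square$
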